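\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm, tikz-cd, cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\HH{\mathbb{H}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cU{\mathcal{U}}
\def\cZ{\mathcal{Z}}
\def\Ten{\mathrm{Ten}}
\def\ep{\epsilon}
\def\om{\omega}
\def\La{\Lambda}
\def\ra{\rightarrow}

\title{The homotopy type of moduli spaces of tensor network states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We compute the homotopy type of the moduli space of normal projected entangled pair states, of all bond dimensions, on any periodic lattice in any dimension. We also compute its equivariant homotopy type for any compact group of internal, crystalline, and anti-unitary symmetries. This classifies symmetric families of such states up to deformation and gives the exact obstruction to their existence.
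\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{BHP} Beaudry--Hermele--Pflaum--Qi--Spiegel--Stephen assemble the translation invariant injective matrix product states of all physical and bond dimensions into one space, and prove that it has the weak homotopy type of $K(\Z,2) \times K(\Z,3)$. A family of such states is therefore determined, up to deformation, by two cohomology classes. The first is a Chern class per site. The second is the class of a gerbe \cite{OhRy1} \cite{QSW}, the tensor network form of the higher Berry class of Kapustin--Spodyneiko \cite{KaSp}. If the bond dimension is constant then this class is torsion, so it is essential to let the bond dimension jump.

This raises the problem of finding the classifying space for projected entangled pair states (PEPS), which are the analogues of matrix product states in higher dimensions, and of doing so in the presence of symmetry. Connected components with symmetry were studied by Chen--Gu--Wen \cite{CGW} and Schuch--P\'erez-Garc\'ia--Cirac \cite{SPC}, and invariants of two-dimensional families by Ohyama--Ryu \cite{OhRy2} and in \cite{QSW}. To our knowledge the homotopy type has not been found for any lattice of dimension at least two, nor has the equivariant homotopy type been found in dimension one. We solve both problems for injective and for normal PEPS. The answer depends on
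\begin{itemize}
    \item a finite connected graph $Q$, the quotient of the lattice by its translations,
    \item a compact Lie group $G$ acting on $Q$, with a continuous character $\ep : G \ra \{\pm 1\}$ that marks the anti-unitary symmetries, and
    \item a class $\lambda \in H^3(BG;C_0)$ that describes the projective action of $G$ on the physical spaces.
\end{itemize}
Here $\partial : C_1 \ra C_0$ is the cellular chain complex of $Q$, with its $G$-action twisted by $\ep$. For a $G$-space $X$ let $\HH^\ast_G(X;C_\bullet)$ denote Borel equivariant hypercohomology, with $C_1$ placed in degree $0$. There is an exact sequence
\begin{equation*}
H^2_G(X;C_1) \ra H^2_G(X;C_0) \ra \HH^3_G(X;C_\bullet) \ra H^3_G(X;C_1) \ra H^3_G(X;C_0).
\end{equation*}

We consider four moduli spaces
\begin{equation}
\label{classes}
\B^{\rm vb} \subset \B^{\rm inj} \subset \B^{\rm nor} \subset \B^{\rm st}
\end{equation}
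of valence bond, injective, normal, and stable tensors up to gauge (Def.~\ref{defclasses}). Valence bond states are products of entangled pairs, up to on-site isometries. All bond dimensions and all physical representations of class $\lambda$ are allowed. The topology comes from geometric invariant theory: in bounded dimensions it is that of convergence of the state vectors on all finite coverings of $Q$.

\begin{thm}[see Thms.~\ref{borel} and \ref{main}]
\label{intro}
Let $\B$ be any of the spaces in (\ref{classes}).
\begin{itemize}
    \item[1.] There is a weak homotopy equivalence
    $$\B \simeq K(\Z,2) \times K(H_1(Q;\Z),3).$$
    \item[2.] Let $X$ be a $G$-CW complex. A $G$-map $X \ra \B$ exists if and only if the pullback of $\lambda$ lies in the image of $\partial : H^3_G(X;C_1) \ra H^3_G(X;C_0)$. In that case the set $[X,\B]^G$ of equivariant homotopy classes is a torsor under $\HH^3_G(X;C_\bullet)$.
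    \item[3.] The inclusions (\ref{classes}) are weak equivalences on the fixed points of every closed subgroup of $G$. In particular, every symmetric family of normal PEPS deforms to a symmetric family of valence bond states, which is unique up to deformation through such families.
\end{itemize}
\end{thm}

\begin{ex}
For the lattice $\Z^d$ the graph $Q$ is a bouquet of $d$ circles, so $\B \simeq K(\Z,2) \times K(\Z,3)^d$. If $G$ acts unitarily and fixes $Q$, and $\lambda = 0$, then
$$[X,\B]^G \cong H^2_G(X;\Z) \oplus H^3_G(X;\Z)^{\oplus d}.$$
For $d=1$ and $X$ a point this is the familiar $H^1(G,U(1)) \oplus H^2(G,U(1))$ of \cite{CGW}. If instead $d=2$ and $G = \Z/4$ rotates the lattice about a site, then $C_1 \cong \Z[i]$ and the symmetric states fall into the eight classes $\Z/4 \oplus \Z/2$.
\end{ex}

\begin{ex}
Let $G = SO(3)$ act trivially on an arbitrary $Q$. Then $\lambda$ records which sites have half-integer spin. A symmetric normal PEPS exists, for suitable on-site representations of these types, if and only if the number of such sites in $Q$ is even. In general, part 2 is a Lieb--Schultz--Mattis theorem for normal PEPS together with its converse.
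\end{ex}

\begin{rem}
Equivariant homology is expected to govern crystalline phases and their obstructions in general (see Po--Watanabe--Jian--Zaletel \cite{PWJZ}, Shiozaki--Xiong--Gomi \cite{SXG}, and Else--Thorngren \cite{ElTh}). Theorem \ref{intro} proves this for normal tensor networks, with the graph $Q$ in place of the torus $\R^d/\Z^d$. It is not a classification of gapped phases. For $d \geq 2$ a normal PEPS need not be gapped, and our topology uses all coverings of $Q$ and not only tori. The theorem shows that $\pi_{d+2}(\B) = 0$ for $d \geq 2$. So a tensor network model with a non-trivial family over $S^{d+2}$, as predicted in \cite{KaSp}, needs more states or a coarser topology. Indeed \cite{OhRy2} works with semi-injective PEPS.
\end{rem}

As in \cite{BHP}, we compare $\B$ with a simpler space of tensors by a quasifibration. Transfer matrices are not available on a general graph, and we use instead the minimal canonical form of Acuaviva et al.\ \cite{AMN}. The deformation to valence bond states is a version in families of the passage to isometric form in \cite{SPC}. The main new step is Lemma \ref{section}. It uses finite generation of covariants to embed the bond spaces continuously and equivariantly into a fixed space, even where their dimension jumps.

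Section 2 collects facts about quasifibrations and extensions by tori. Section 3 defines the moduli spaces. In section 4 we compute the Borel construction of $\B$. In section 5 we show that the fixed points of $\B$ agree with its homotopy fixed points, and deduce Theorem \ref{intro}.

\section{Algebraic topology background}

Our moduli spaces are unions of sequences of metrizable spaces along closed inclusions. A compact subset lies in a finite stage, so weak homotopy types can be computed stage by stage. Products and mapping spaces are compactly generated. We write $X_{hG} = EG \times_G X$ and $X^{hG} = {\rm Map}_G(EG,X)$. The latter is the space of sections of $X_{hG} \ra BG$.

\subsection*{Quasifibrations}

We call $p : E \ra B$ a {\it quasifibration} if each fibre, possibly empty, maps to the homotopy fibre by a weak equivalence.

\begin{prop}[{see \cite{DoTh}, \cite{May}}]
\label{local}
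Suppose that $B$ has an open cover, closed under finite intersections, over each member of which the surjection $p$ is a quasifibration. Then $p$ is a quasifibration.
\end{prop}

Suppose that the homotopy fibres of $p$ have type $K(L,2)$, where $L$ is a local system on $B$. The pair $(B,E)$ is then $2$-connected and has a fundamental class in $H^3(B,E;L)$, which is natural for maps of such pairs. Its image in $H^3(B;L)$ is the {\it characteristic class} of $p$. Representing the fundamental class by a map to a bundle of Eilenberg--MacLane spaces $K(L,3)$ exhibits $E$ as the homotopy pullback of the zero section. So a map from a CW complex to $B$ lifts to $E$ up to homotopy exactly when it pulls the characteristic class back to zero.

\subsection*{Extensions by tori}

Let $G$ be a compact Lie group acting on a torus $T$, and put $L = \pi_1(T)$.

\begin{prop}[{see \cite{Seg}, \cite{Wig}}]
\label{ext}
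Extensions $1 \ra T \ra G' \ra G \ra 1$ inducing the given action are classified by $H^3(BG;L)$, by means of the characteristic class of $BG' \ra BG$. The split extension has class zero.
\end{prop}

A {\it complement} is a closed subgroup $\La \subset G'$ that maps isomorphically to $G$.

\begin{prop}[{see Lashof--May \cite{LaMa}}]
\label{fixed}
Let $Y$ be a completely regular $G'$-space on which $T$ acts freely. Then
$$(Y/T)^G = \coprod_{[\La]} Y^\La/T^G,$$
where the disjoint union is over $T$-conjugacy classes of complements.
\end{prop}

\begin{dfn}
A $G'$-space $Y$ with free $T$-action is {\it universal} if $Y$ is weakly contractible and $Y^\La$ is weakly contractible for every complement $\La$.
\end{dfn}

\begin{lem}
\label{cofree}
If $Y$ is universal, then $(Y/T)_{hG} \simeq BG'$ over $BG$, and the map $(Y/T)^G \ra (Y/T)^{hG}$ is a weak equivalence.
\end{lem}
\begin{proof}
The first claim follows from $(Y/T)_{hG} \simeq Y_{hG'}$. If the extension does not split, then $(Y/T)^G$ and $(Y/T)^{hG}$ are empty by Propositions \ref{fixed} and \ref{ext}.

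Suppose that $G' = T \rtimes G$. By Proposition \ref{fixed} our map is equivalent to the natural map from the Borel construction of $T$, acting on the space of splittings, to the space of sections of $BG' \ra BG$. Rezk \cite{Rez} proves that
$${\rm Hom}(G,J)_{hJ} \longrightarrow {\rm Map}(BG,BJ)$$
is a weak equivalence for every compact Lie group $J$ whose identity component is a torus. Let $W$ be the finite image of $G$ in ${\rm Aut}(T)$. Apply this theorem to $J = T \rtimes W$ and to $J = W$, and take homotopy fibres over the given homomorphism $G \ra W$. The result is the map in question.
\end{proof}

\section{Tensor network states}

Let $Q$ be a finite connected graph with at least one edge. Loops and multiple edges are allowed. Each edge consists of two half-edges $h$ and $\bar h$, and $v(h)$ denotes the vertex of $h$. We take
$$C_0 = \{(n_v)\}, \qquad C_1 = \{(n_h) : n_{\bar h} = -n_h\}, \qquad (\partial n)_v = \sum_{v(h) = v} n_h,$$
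with integer entries. An element $g \in G$ permutes the entries and multiplies them by $\ep(g)$. Put $T_i = C_i \otimes U(1)$, with coordinates $t_v$ and $t_h$. We write $\partial$ also for the map $T_1 \ra T_0$.

A {\it vertex system} is a collection of Hermitian spaces $H_v$. An {\it edge system} is a collection of Hermitian spaces $M_h$ such that $M_{\bar h}$ is the complex conjugate of $M_h$. Equivalently, these are real orthogonal representations of $T_0$ with weights among the $t_v^{\pm 1}$, and of $T_1$ with weights among the $t_h$. Morphisms are real linear maps that commute with the torus.

An action of an extension of $G$ by $T_i$ on a system means an orthogonal action extending that of $T_i$. An element over $g$ then maps $H_v$ to $H_{gv}$, or $M_h$ to $M_{gh}$, linearly if $\ep(g) = 1$ and anti-linearly otherwise. A system with such an action is {\it complete} if it is a direct sum of countably infinitely many copies of each irreducible one. Completeness is preserved when $G$ is replaced by a closed subgroup, since every representation of a closed subgroup of a compact Lie group embeds in a restricted representation.

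We will use the following construction twice. A complete system can be written as $\cU \otimes_\R \R^\infty$ with $\cU$ complete. Applying Gram--Schmidt to the linear path from the identity of $\R^\infty$ to the shift gives a path of equivariant isometric embeddings
\begin{equation}
\label{shift}
j_s \quad (0 \leq s \leq 1), \qquad j_0 = {\rm id}, \qquad ({\rm im}\, j_1)^\perp \text{ complete}.
\end{equation}

Let $\hat G$ be the extension of $G$ by $T_0$ of class $\lambda$. Fix a complete vertex system $\cH$ for $\hat G$.

A {\it tensor} with physical system $H \subset \cH$ and bond system $M$ is an element
$$A = (A_v) \in \Ten(H,M) := \bigoplus_v \Big( H_v \otimes \bigotimes_{v(h) = v} M_h \Big)$$
with every $A_v \neq 0$. Given a finite covering $Q' \ra Q$, place $A_v$ at each vertex over $v$ and contract $M_h$ with $M_{\bar h} = M_h^\ast$ along each edge. The result is the {\it state vector} $\Psi_{Q'}(A)$. Let $GL(M)$ be the product of the groups $GL(M_h)$, with one half-edge chosen from each edge. It acts on $M_{\bar h}$ by the contragredient action, and it preserves all state vectors. Tensors are {\it gauge equivalent} if they differ by isomorphisms of the $M_h$, acting in this way, and by rescalings of the $A_v$.

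\subsection*{Canonical forms}

Suppose that $\|A_v\| = 1$ for all $v$. Let $\sigma_v(A)$ be the reduced density matrix of $A_v$ on $\bigotimes_{v(h)=v} M_h$, and let $\rho_h(A)$ be that of $A_{v(h)}$ on $M_h$. We call $A$ {\it canonical} if $\rho_{\bar h}(A) = \overline{\rho_h(A)}$ for all $h$. In that case $\rho(A)$ is an endomorphism of $M$. Its image $S(A)$ is the {\it support} of $A$, and $A \in \Ten(H,S(A))$.

Being canonical says that the moment map of the unitary group $U(M) \subset GL(M)$ vanishes at $\bigotimes_v A_v$. The Kempf--Ness theorem thus takes the following form, as observed in \cite{AMN}.

\begin{prop}[{see \cite{KeNe}, \cite{Kir}}]
\label{KN}
Let $H$ and $M$ be finite-dimensional. The $GL(M)$-orbit of $\bigotimes_v A_v$ is closed if and only if $A$ is gauge equivalent to a canonical tensor. That tensor is unique up to $U(M) \times T_0$. Moreover, the space of canonical tensors modulo $U(M) \times T_0$ is homeomorphic to the projective GIT quotient for $GL(M)$ of the product of the projective spaces of the $A_v$, linearized by $\mathcal{O}(1,\dots,1)$.
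\end{prop}

By the first fundamental theorem of invariant theory, the homogeneous coordinate ring of this quotient is spanned by the coefficients of the vectors $\Psi_{Q'}(A)$. So $[A^n] \ra [A]$ if and only if there are scalars $c_n$ such that $c_n^{\deg Q'} \Psi_{Q'}(A^n) \ra \Psi_{Q'}(A)$ for every $Q'$.

\begin{dfn}
\label{defclasses}
A tensor $A$ with finite-dimensional bond system $M$ is
\begin{itemize}
    \item {\it stable} if the orbit of $\bigotimes_v A_v$ is closed, and every element of $GL(M)$ that preserves the line through this vector is scalar on each $M_h$,
    \item {\it normal} if there is a finite covering $Q'$ and a set of its edges, mapping onto the edges of $Q$, such that leaving these edges uncontracted gives an injective map from the open bond indices to the physical space,
    \item {\it injective} if each $A_v : \bigotimes_{v(h)=v} M_h^\ast \ra H_v$ is injective, and
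    \item a {\it valence bond tensor} if it is injective and gauge equivalent to a canonical tensor with $\sigma_v = \bigotimes_{v(h)=v} \rho_h$ for all $v$.
\end{itemize}
\end{dfn}

Injective tensors are normal: take $Q' = Q$ and leave every edge open. On $\Z^d$, a tensor that becomes injective after blocking a box is normal, since a box is a torus cut along its seams. The proofs below apply equally to that narrower class. For $\Z^d$ the next lemma is known, see \cite{AMN} and \cite{MGP}.

\begin{lem}
\label{normal}
Normal tensors are stable.
\end{lem}
\begin{proof}
Let $\gamma$ be a one-parameter subgroup of $GL(M)$ under which $\bigotimes_v A_v$ has a limit at $0$. If $m_v$ is the least weight occurring in $A_v$, then $\sum_v m_v \geq 0$. Let $w_h$ be the least weight on $M_h$. Then $w_h + w_{\bar h} \leq 0$, with equality only if $\gamma$ is scalar on $M_h$.

Let $A'$ be the injective tensor obtained from $Q'$. It is an equivariant function of $A$, homogeneous of degree $\deg Q'$ in each $A_v$. Its weights are therefore at least $\deg Q' \cdot \sum_v m_v \geq 0$. By injectivity, its least weight is the sum of the numbers $w_h + w_{\bar h}$ over the open edges. So $\gamma$ is scalar on every $M_h$, and fixes $\bigotimes_v A_v$. The Hilbert--Mumford criterion shows that the orbit is closed.

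If $u \in GL(M)$ rescales each $A_v$, then it rescales $A'$. By injectivity the tensor product of the $u_h$ over the open half-edges is scalar. Hence each $u_h$ is scalar.
\end{proof}

\subsection*{The moduli space}

From now on we fix one of the four classes of Definition \ref{defclasses}. Call a canonical tensor {\it admissible} if it belongs to this class when regarded as an element of $\Ten(H,S(A))$.

Let $V$ be the edge system with $V_h = \C^D$, where $V_{\bar h}$ is identified with $\overline{V_h}$ by conjugating coordinates. The group $G$ acts by permuting the $V_h$, and by conjugating coordinates when $\ep(g) = -1$. Put
$$K = U(V) \times T_0, \qquad N = U(V) \rtimes \hat G,$$
so that $N/K = G$. For a finite-dimensional invariant subsystem $H \subset \cH$, the group $N$ acts on $\Ten(H,V)$ and preserves the subspace $Z(H,D)$ of admissible tensors.

\begin{dfn}
Put $\B(H,D) = Z(H,D)/K$. Padding with zeros gives closed embeddings as $H$ and $D$ grow. The {\it moduli space} is the $G$-space $\B = \bigcup_{H,D} \B(H,D)$.
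\end{dfn}

By Proposition \ref{KN}, the points of $\B$ are the gauge equivalence classes of tensors in our class, and $\B(H,D)$ has the topology induced from the GIT quotient.

We embed $T_1$ in $K$ by $t \mapsto (t,(\partial t)^{-1})$. This subgroup acts trivially on tensors. The stabilizer of $A \in Z(H,D)$ commutes with $\rho(A)$, and by stability it acts by scalars on each $S_h(A)$. Therefore
\begin{equation}
\label{stab}
{\rm Stab}_K(A) = T_1 \times U(\ker \rho(A)).
\end{equation}

\section{Homotopy calculations}

Let $\om \in H^3(BG;C_1)$, let $G_\om$ be the corresponding extension of $G$ by $T_1$, and let $\cU_\om$ be a complete edge system for $G_\om$. The case $\om = 0$ suffices for the Borel construction. The other classes are needed in section 5.

Let $\cZ_\om$ be the space of admissible tensors in $\Ten(\cH,\cU_\om)$, topologized as the union of its finite-dimensional pieces. Put $\E_\om = \cZ_\om/T_0$. The group $\hat G \times_G G_\om$ acts on $\cZ_\om$, and the elements $((\partial t)^{-1},t)$ with $t \in T_1$ act trivially. The quotient by these elements is an extension $G^\sharp$ of $G$ by $T_0$, and $T_0$ acts freely. For $\om = 0$ we have $G^\sharp = \hat G$. Taking gauge equivalence classes defines a $G$-map
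$$p_\om : \E_\om \longrightarrow \B.$$

\begin{prop}
\label{total}
The $G^\sharp$-space $\cZ_\om$ is universal.
\end{prop}
\begin{proof}
We show that $\cZ_\om^\La$ is contractible for each complement $\La$. The same argument with $G$ replaced by the trivial group applies to $\cZ_\om$.

The preimage of $\La$ in $\hat G \times_G G_\om$ is the graph of a homomorphism $\psi : G_\om \ra \hat G$ over $G$, with $\psi(t) = (\partial t)^{-1}$ for $t \in T_1$. Consider the vertex system
$$W_v = \bigotimes_{v(h) = v} \overline{(\cU_\om)_h}.$$
The group $G_\om$ acts on $W$, and $t \in T_1$ acts as $(\partial t)^{-1}$. Together with the scalar action of $T_0$, this defines an action of $\hat G = T_0 \cdot \psi(G_\om)$. Let $j_s$ be the path (\ref{shift}) for $\cH$, and embed $W$ isometrically and equivariantly in $({\rm im}\, j_1)^\perp$.

Let $\mathcal{D}$ be the convex set of positive semidefinite finite rank endomorphisms $\rho$ of $\cU_\om$ with ${\rm tr}\, \rho_h = 1$ for all $h$. Regarding $\rho_h^{1/2}$ as a vector in $(\cU_\om)_h \otimes \overline{(\cU_\om)_h}$, define
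$$P(\rho)_v = \bigotimes_{v(h) = v} \rho_h^{1/2} \ \in\ W_v \otimes \bigotimes_{v(h) = v} (\cU_\om)_h.$$
This tensor is canonical and has $\sigma_v = \bigotimes \rho_h$. It is a valence bond tensor on its support, so it is admissible. If $\rho$ is $G_\om$-invariant, then $P(\rho)$ is fixed by $\La$.

For $A \in \cZ_\om^\La$, first follow the path $j_s A$, and then the path
$$A_\theta = \cos\theta \cdot j_1 A + \sin\theta \cdot P(\rho(A)), \qquad 0 \leq \theta \leq \pi/2.$$
The two summands have orthogonal physical supports, so
$$\sigma_v(A_\theta) = \cos^2\theta \cdot \sigma_v(A) + \sin^2\theta \cdot \bigotimes_{v(h) = v} \rho_h(A).$$
Thus $A_\theta$ is canonical with $\rho(A_\theta) = \rho(A)$. It is injective on its support for $\theta > 0$, and it is a valence bond tensor there if $A$ is one. So both paths stay in $\cZ_\om^\La$. They deform the identity to a map that factors through the non-empty convex set $\mathcal{D}^{G_\om}$.
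\end{proof}

We next describe $p_\om$ over $\B(H,D)$. Let $R$ be the space of pairs $(A,x)$, where $A \in Z(H,D)$ and $x : V \ra \cU_\om$ is a morphism with $x^\ast x = \rho(A)$. An element $(u,t) \in K$ acts by $(A,x) \mapsto (tuA, xu^{-1})$. We can write $x = \iota\, \rho(A)^{1/2}$ for an isometric embedding $\iota : V \ra \cU_\om$. The restriction of $\iota$ to $S(A)$ is determined by $x$, and hence so is the tensor $\iota A$.

\begin{lem}
\label{pairs}
The map $(A,x) \mapsto \iota A$ induces a homeomorphism from $R/K$ to $p_\om^{-1}(\B(H,D))$.
\end{lem}
\begin{proof}
Replace $\cU_\om$ by a finite-dimensional subsystem whose spaces have dimension at least $D$, and allow all canonical $A$ for the moment. The space of pairs $(A,\iota)$ is then compact. It maps continuously onto the space of pairs $(A,x)$ modulo $K$. It also maps continuously onto the space, modulo $T_0$, of canonical tensors with this bond system whose supports have dimension at most $D$. The two maps have the same fibres and their targets are Hausdorff, so the targets are homeomorphic. Now restrict to admissible tensors and take the union over subsystems.
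\end{proof}

Fix $b \in \B(H,D)^G$. Choose a representative $A^0$ such that each $S_h(A^0)$ is spanned by the first $\dim S_h(A^0)$ coordinate vectors. Put $K' = U(\ker \rho(A^0))$. By (\ref{stab}), the stabilizer of $A^0$ in $N$ is
$$N_0 = K' \rtimes G_b,$$
where $G_b$ consists of the elements of $N_0$ whose component in $U(V)$ is the identity on $\ker \rho(A^0)$. We identify $G_b$ with $N_0/K'$. It is an extension of $G$ by $T_1$.

Since $N \cdot A^0 = K \cdot A^0$, the slice theorem \cite{Bre} gives an $N_0$-invariant slice at $A^0$ for the action of $K$ on $\Ten(H,V)$. Let $\Sigma$ be its intersection with $Z(H,D)$. Then $O = \Sigma/K'$ is an open neighbourhood of $b$ in $\B(H,D)$. We shrink the slice so that $S_h(A)$ is not orthogonal to $S_h(A^0)$ for any $h$ and any $A \in \Sigma$. We claim that
\begin{equation}
\label{stab2}
{\rm Stab}_{K'}(A) = U(\ker \rho(A)) \qquad (A \in \Sigma).
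\end{equation}
Indeed, an element $u$ of the right hand side lies in $T_1 \times K'$, by the slice property. So $u_h$ is scalar on $S_h(A^0)$ and is the identity on $S_h(A)$. These spaces are not orthogonal, so the scalar is $1$ and $u \in K'$. The reverse inclusion now follows from (\ref{stab}), as $T_1 \cap K' = 1$.

Put
$$Y = \{(A,x) \in R : A \in \Sigma\}/K'.$$
The group $N_0 \times_G G_\om$ acts on pairs by $(n,g)(A,x) = (nA, gxn^{-1})$. This induces an action of $G_b \times_G G_\om$ on $Y$, in which the diagonal copy of $T_1$ acts trivially. The quotient group is an extension $G^\flat$ of $G$ by $T_1$. Here $t \in T_1$ acts by $x \mapsto tx$. This action on $Y$ is free, because the group (\ref{stab2}) fixes $x$ and every $x_h$ is non-zero. By Lemma \ref{pairs},
\begin{equation}
\label{chart}
p_\om^{-1}(O) = Y/T_1
\end{equation}
as $G$-spaces.

\begin{lem}
\label{section}
For every complement $\La \subset G^\flat$, the map $Y^\La \ra O^G$ has a continuous section, onto which $Y^\La$ can be deformed fibrewise.
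\end{lem}
\begin{proof}
The complement comes from the graph of an isomorphism of extensions $\varphi : G_b \ra G_\om$. Let $N_0$ act on $\cU_\om$ through $\varphi$. To find a section it is enough to find a continuous $N_0$-equivariant map $A \mapsto x(A)$ on $\Sigma$ with $x(A)^\ast x(A) = \rho(A)$.

Regard $V$ as a real representation of $N_0$, with real dual $V^\vee$. Consider the real polynomial $K'$-equivariant maps $f : \Ten(H,V) \ra V^\vee$. Their values at a point $A$ fill out the subspace of $V^\vee$ fixed by ${\rm Stab}_{K'}(A)$. To see this, extend a fixed vector to an equivariant function on the orbit of $A$, approximate it uniformly by a polynomial, and average over $K'$. The values then form a dense linear subspace, which is the whole space. For $A \in \Sigma$, equation (\ref{stab2}) shows that this space is the annihilator of $\ker \rho(A)$.

By Hilbert's finiteness theorem, the maps $f$ form a finitely generated module over the $K'$-invariant polynomials. So for some $k$ the finite-dimensional space $F$ of those of degree at most $k$ has the same values at every point. The group $N_0$ acts on $F$, and $K'$ acts trivially. The torus $T_1 \subset K$ acts trivially on tensors, so its weights on $F^\vee$ are among those of $V$. Thus $F^\vee$, with an invariant inner product, is an edge system for $G_b$. Let $j_s$ be the path (\ref{shift}) for $\cU_\om$, and embed $F^\vee$ equivariantly in $({\rm im}\, j_1)^\perp$. Define
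$$y(A) : V \longrightarrow F^\vee \subset \cU_\om, \qquad \big(y(A) w\big)(f) = f(A)\big(\rho(A) w\big).$$
The map $A \mapsto y(A)$ is continuous and $N_0$-equivariant. In particular each $y(A)$ commutes with $T_1$, so it is a morphism of edge systems. By construction $\ker y(A) = \ker \rho(A)$.

Take the polar decomposition $y(A) = \iota(A) |y(A)|$, where $\iota(A)$ is a partial isometry with initial space $S(A)$, and put
$$x(A) = \iota(A) \rho(A)^{1/2}.$$
This is equivariant and satisfies $x(A)^\ast x(A) = \rho(A)$. It is also continuous, although $\iota$ need not be. Indeed, let $A^n \ra A$. Then $y(A^n) \ra y(A)$ and $|y(A^n)| \ra |y(A)|$. As the $\iota(A^n)$ are contractions, it follows that $\iota(A^n)|y(A)| \ra \iota(A)|y(A)|$. Hence $\iota(A^n) \ra \iota(A)$ on $S(A)$, which is the image of $\rho(A)^{1/2}$. Since $\rho(A^n)^{1/2} \ra \rho(A)^{1/2}$, we get $x(A^n) \ra x(A)$.

Finally, deform $(A,x)$ first along $(A,j_s x)$, and then along
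$$(A, \ \cos\theta \cdot j_1 x + \sin\theta \cdot x(A)), \qquad 0 \leq \theta \leq \pi/2.$$
The two summands have orthogonal images, so the equation $x^\ast x = \rho(A)$ is preserved. Both deformations are $N_0$-equivariant. They therefore descend to $Y$ and preserve $Y^\La$.
\end{proof}

\begin{prop}
\label{quasi}
The maps $p_\om : \E_\om \ra \B$ and $p_\om^G : \E_\om^G \ra \B^G$ are quasifibrations. The fibres of $p_\om$ have type $K(C_1,2)$, and the inclusion of a fibre induces $\partial : C_1 \ra C_0$ on $\pi_2$. For $b \in \B^G$, the map $p_\om^{-1}(b)^G \ra p_\om^{-1}(b)^{hG}$ is a weak equivalence.
\end{prop}
\begin{proof}
By (\ref{chart}) and Proposition \ref{fixed}, the part of $\E_\om^G$ over $O^G$ is the disjoint union of the spaces $Y^\La/T_1^G$. By Lemma \ref{section} it is either empty or maps onto $O^G$. So the image of $p_\om^G$ is open and closed.

Let $O' \subset O^G$ be any subspace, and let $Y'$ be the part of $Y^\La$ over it. Freeness of the action and Lemma \ref{section} give weak equivalences over $O'$
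$$Y'/T_1^G \longleftarrow Y' \times_{T_1^G} ET_1^G \longrightarrow O' \times BT_1^G.$$
They are also weak equivalences on fibres, since $O'$ may be a point. So $p_\om^G$ is a quasifibration over every $O'$. By Proposition \ref{local} it is one over $\B(H,D)^G$, and hence over the union $\B^G$. Replacing $G$ by the trivial group proves the same for $p_\om$.

Lemma \ref{section}, for $G$ and for the trivial group, shows that the fibre $Y_b$ of $Y$ over $b$ is universal for $G^\flat$. Lemma \ref{cofree} then gives the last claim. For any $b \in \B$, the space $Y_b$ is the weakly contractible space of isometric embeddings $\iota : S(A^0) \ra \cU_\om$, and $p_\om^{-1}(b) = Y_b/T_1$. The map $Y_b \ra \cZ_\om$, $\iota \mapsto \iota A^0$, is equivariant along $\partial : T_1 \ra T_0$. With Proposition \ref{total}, this identifies the map on $\pi_2$.
\end{proof}

The identification $\pi_2(p_\om^{-1}(b)) = C_1$ is locally constant in $b$ and compatible with $G$. So $(\E_\om)_{hG} \ra \B_{hG}$ has a characteristic class
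$$\delta_\om \in H^3_G(\B;C_1).$$
Let $\K_i \ra BG$ be the bundle of Eilenberg--MacLane spaces with fibre $K(C_i,3)$. We represent $\lambda$ by a section of $\K_0$.

\begin{thm}
\label{borel}
There is a homotopy pullback square over $BG$
\begin{center}
\begin{tikzcd}
\B_{hG} \arrow{r}{\delta_0} \arrow{d} & \K_1 \arrow{d}{\partial} \\
BG \arrow{r}{\lambda} & \K_0.
\end{tikzcd}
\end{center}
In particular, $\B \simeq K(\Z,2) \times K(H_1(Q;\Z),3)$.
\end{thm}
\begin{proof}
By Proposition \ref{total} and Lemma \ref{cofree}, the map $(\E_0)_{hG} \ra BG$ is equivalent to $B\hat G \ra BG$, and so has characteristic class $\lambda$. Consider the map of pairs
$$(\B_{hG},(\E_0)_{hG}) \longrightarrow (BG,(\E_0)_{hG}).$$
By Proposition \ref{quasi} it induces $\partial$ on $\pi_2$ of the homotopy fibres. So the fundamental class of the second pair pulls back to the image under $\partial$ of the fundamental class of the first. This gives a homotopy in the square that is compatible with the null-homotopies of $\delta_0$ and $\lambda$ on $(\E_0)_{hG}$.

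We obtain a map from $\B_{hG}$ to the homotopy pullback $\K_1 \times^h_{\K_0} BG$, over $\K_1$. Its base change along the zero section $BG \ra \K_1$ is the weak equivalence $(\E_0)_{hG} \ra BG \times^h_{\K_0} BG$. Since $\K_1$ is connected, the map itself is a weak equivalence.

For the trivial group this says that $\B$ is the homotopy fibre of the map $K(C_1,3) \ra K(C_0,3)$. As a complex of abelian groups, $C_1 \ra C_0$ is the direct sum of its homology groups $H_1(Q;\Z)$ and $\Z$ and an acyclic complex. The last claim follows.
\end{proof}

\section{Fixed point calculations}

A symmetric state need not lift to a fixed point of $\E_0$, because $G$ may act on its bond spaces projectively. We reach all symmetric states by varying $\om$.

\begin{lem}
\label{twist}
We have $\delta_\om = \delta_0 + \om$ in $H^3_G(\B;C_1)$.
\end{lem}
\begin{proof}
Let $\mathcal{S}$ be the space of collections of unit vectors $m_h \in (\cU_\om)_h$ with $m_{\bar h} = \overline{m_h}$. It is contractible and $T_1$ acts freely on it. So $(\mathcal{S}/T_1)_{hG} \ra BG$ has characteristic class $\om$.

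Let $G_\om$ act on $\cU_0$ through the subgroup $G$ of the split extension. The spaces $(\cU_0)_h \otimes (\cU_\om)_h$ then form an edge system for $G_\om$, which we embed isometrically and equivariantly in $\cU_\om$. Applying the isometries $w \mapsto w \otimes m_h$ to the bond indices defines a $G$-map
$$\E_0 \times \mathcal{S}/T_1 \longrightarrow \E_\om$$
over $\B$. On $\pi_2$ of the fibres it induces addition $C_1 \oplus C_1 \ra C_1$. The source has characteristic class $(\delta_0,\om)$, so the claim follows by naturality.
\end{proof}

\begin{prop}
\label{hfp}
For every closed subgroup $\Gamma \subset G$, the map $\B^\Gamma \ra \B^{h\Gamma}$ is a weak equivalence.
\end{prop}
\begin{proof}
The system $\cH$ remains complete on restriction to $\Gamma$, so we may assume that $\Gamma = G$. For each $\om$ consider the square
\begin{center}
\begin{tikzcd}
\E_\om^G \arrow{r} \arrow{d} & \E_\om^{hG} \arrow{d} \\
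\B^G \arrow{r} & \B^{hG}.
\end{tikzcd}
\end{center}
By Proposition \ref{quasi}, the vertical homotopy fibres over $b \in \B^G$ and over its image are $p_\om^{-1}(b)^G$ and $p_\om^{-1}(b)^{hG}$, and the map between them is a weak equivalence. So the square is homotopy cartesian. The top map is a weak equivalence by Proposition \ref{total} and Lemma \ref{cofree}. Hence the bottom map has weakly contractible homotopy fibres over every path component of $\B^{hG}$ that meets the image of $\E_\om^{hG}$.

It remains to see that every component arises in this way for some $\om$. A point of $\B^{hG}$ is a section $s : BG \ra \B_{hG}$. Take $\om = -s^\ast \delta_0$, which is the class of an extension by Proposition \ref{ext}. Then $s^\ast \delta_\om = 0$ by Lemma \ref{twist}. So $s$ is homotopic through sections to one that lifts to $(\E_\om)_{hG}$.
\end{proof}

\begin{thm}
\label{main}
Let $X$ be a $G$-CW complex. Then $[X,\B]^G$ is non-empty if and only if the pullback of $\lambda$ lies in $\partial H^3_G(X;C_1)$, and in that case it is a torsor under $\HH^3_G(X;C_\bullet)$. The inclusions (\ref{classes}) are weak equivalences on all fixed point sets.
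\end{thm}
\begin{proof}
By Proposition \ref{hfp}, the map $\B \ra {\rm Map}(EG,\B)$ is a weak equivalence on all fixed point sets. The equivariant Whitehead theorem gives
$$[X,\B]^G \cong [EG \times X,\B]^G.$$
The right hand side is the set of vertical homotopy classes of lifts of $X_{hG} \ra BG$ to $\B_{hG}$. By Theorem \ref{borel}, it is $\pi_0$ of the homotopy fibre over $\lambda$ of
$$\partial : {\rm Map}_{BG}(X_{hG},\K_1) \longrightarrow {\rm Map}_{BG}(X_{hG},\K_0).$$
This is a homomorphism of topological abelian groups which induces the map $H^3_G(X;C_1) \ra H^3_G(X;C_0)$ on components. So the homotopy fibre over $\lambda$ is non-empty exactly under the stated condition. Its components then form a torsor under $\pi_0$ of the homotopy fibre over zero, which is $\HH^3_G(X;C_\bullet)$.

An inclusion in (\ref{classes}) is covered by an inclusion of the corresponding spaces $\E_0$. The latter is a weak equivalence by Proposition \ref{total}, and it is a homeomorphism on fibres. By Proposition \ref{quasi}, the inclusion of the connected base spaces is a weak equivalence. It therefore induces weak equivalences on all homotopy fixed points, and by Proposition \ref{hfp} on all fixed points.
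\end{proof}

\end{document}
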